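# A short parity proof that an order-of-addition orthogonal array plus one run is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Evangelaras and Stylianou proved that adding any run to an order-of-addition orthogonal array gives a design that is optimal under four criteria. They proved the same for an added foldover pair, within the class of foldover designs. We give a short, self-contained proof of both statements. We subtract the information matrix of the array from that of a competing design. In suitable coordinates, every entry of the difference is an odd multiple of a fixed weight, and the theorem follows. As a by-product, the method determines an optimal design with two more runs than the array, for every number of components.

## 1. The theorem

Let $m\ge3$, $q=\binom m2$ and $p=q+1$. An *order* is a permutation of the components $1,\dots,m$. For an order $a$ and $i\ne j$, put $z_{ij}(a)=1$ if $i$ precedes $j$, and $z_{ij}(a)=-1$ otherwise. The pairwise ordering model has regression vector
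$$x(a)=(1,z(a)^\top)^\top,\qquad z(a)=(z_{ij}(a))_{i<j}\in\mathbb R^q .$$

A *design* $D$ is a multiset of orders, and unions of designs count multiplicities. The moment matrix of $D$ is $M_D=|D|^{-1}\sum_{a\in D}x(a)x(a)^\top$. The full design $F$ contains every order once. It has $M_F=\operatorname{diag}(1,\Sigma)$, where $\Sigma=\mathbb E\,zz^\top$ for a uniformly random order.

An *order-of-addition orthogonal array* (OofA-OA) is a design in which every two factors $z_{ij}$ have the same joint distribution as in $F$ [11]. Since the factors are signs, this says exactly that $M_D=M_F$. A *foldover design* contains each order $a$ and its reverse $\tilde a$ equally often.

Put $\mathcal C_D=M_F^{-1/2}M_DM_F^{-1/2}$. We call a design *optimal* in a class if, within that class, it simultaneously

- maximises $\det\mathcal C_D$ (the $D$-criterion);
- minimises $\operatorname{tr}\mathcal C_D^{-1}$ (the $I$-criterion, taken as $+\infty$ for a singular design);
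- maximises $\lambda_{\min}(\mathcal C_D)$;
- minimises $\operatorname{tr}\{(\mathcal C_D-I)^2\}$.

**Theorem 1** (Georgiou, Evangelaras and Stylianou [5, Theorem 1]). *Let $m\ge3$, let $D_0$ be an OofA-OA with $n_0$ runs, and let $a$ be any order.*

*(i) The design $D_0\cup\{a\}$ is optimal among all designs with $n_0+1$ runs.*

*(ii) If $D_0$ is a foldover design, then $D_0\cup\{a,\tilde a\}$ is optimal among all foldover designs with $n_0+2$ runs.*

*The competing designs need not contain $D_0$ and may repeat orders.*

### Previous work

For two-level factorial designs, such results follow from classical parity arguments of Ehlich [4] and Cheng [2]. Mukerjee [7] treats general factorials. The matrix $\Sigma$ and the optimality of $F$ are due to Peng, Mukerjee and Lin [9].

The only proof of Theorem 1 that I know is in [5]. It represents $\Sigma^{-1}$ by signs attached to triples, building on an identity of Mee [6], and then bounds the distance of $\mathcal C_D$ from $I$. As printed, it passes through an exact solution of the four-component problem modulo 12 (Theorems 3–5 of [5]). For Theorem 1 alone, Lemma 3 of [5] can replace this detour. Even that shortened proof needs the following ingredients in addition to the sign representation:

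1. the correlations between all triple signs, and a count of pairs of triples by their overlap;
2. an integer minimisation, using residues modulo 2 and 3, on every set of four labels;
3. the theorems that $12\mid n_0$ for an OofA-OA and $24\mid n_0$ for a foldover one when $m\ge4$, with $m=3$ treated separately;
4. a separate estimate for the intercept;
5. sharp eigenvalue inequalities quoted from [1, 8, 10, 13].

### What is new

The proof in Section 2 eliminates ingredients 1–4. In [5], the information matrix $(n_0+1)M_D$ is compared with $(n_0+1)M_F$, and this introduces thirds. We compare it with $n_0M_F$, written as a sum over the runs of $D_0$. Up to a fixed weight, every entry of the difference is then a sum of an odd number of signs. This observation (Lemma 2) covers the intercept, every $m$, and both parts of the theorem at once.

Ingredient 5 is replaced by a direct argument of a few lines (Lemma 3). Its inequalities are classical. The sign representation (Lemma 1) is the one idea we keep from [5], and we prove it from scratch. Section 2 therefore uses no outside result beyond elementary linear algebra and calculus. The further bounds in [5], for run sizes outside the scope of Theorem 1, are neither used nor reproved.

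Section 3, which is not needed for Theorem 1, applies the method to two questions left open in [5].

## 2. Proof of Theorem 1

### Signs

Let $T$ be the $\binom m3\times q$ matrix of the linear forms
$$u_{ijk}=z_{ij}+z_{jk}+z_{ki}\qquad(i<j<k),$$
where $z_{ki}=-z_{ik}$.

**Lemma 1.** *Every entry of $Tz(a)$ is $\pm1$, and $\Sigma^{-1}=\frac3{m+1}(I+T^\top T)$.*

*Proof.* An order has no cycle, so the three terms of $u_{ijk}(a)$ are not all equal. Hence their sum is $\pm1$.

In a random order, comparisons of disjoint pairs are independent with mean zero. Also $\mathbb E\,z_{ij}z_{jk}=-\frac13$ for distinct $i,j,k$, since the product is $1$ exactly when $j$ lies between $i$ and $k$. These facts give
$$3\Sigma+T^\top T=(m+1)I,\qquad 3\Sigma T^\top=T^\top .$$

In the first identity, each diagonal entry is $3+(m-2)$, and the entry for two disjoint pairs is $0+0$. The entry for two overlapping pairs, oriented as $ij$ and $jk$, is $-1+1$. Reorienting a pair changes both signs.

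The second identity says that $3\,\mathbb E(z\,u_{ijk})$ is the coefficient vector of $u_{ijk}$. Pairs disjoint from $\{i,j,k\}$ give zero. By cyclic symmetry, the remaining cases are
$$3\,\mathbb E\,z_{ij}u_{ijk}=3-1-1=1,\qquad 3\,\mathbb E\,z_{il}u_{ijk}=1+0-1=0\quad(l\notin\{i,j,k\}).$$

Combining the identities gives $3\Sigma(I+T^\top T)=3\Sigma+T^\top T=(m+1)I$. ∎

To treat both parts together, let $(v,M,d)$ be either $(x,M_F,p)$ or $(z,\Sigma,q)$. Correspondingly, let $L$ be $\operatorname{diag}(1,L_0)$ or $L_0$, where
$$L_0=\sqrt{\frac3{m+1}}\begin{pmatrix}I\\T\end{pmatrix}.$$
Lemma 1 says that
$$L^\top L=M^{-1},\qquad (Lv(a))_\alpha=\sqrt{w_\alpha}\,\chi_\alpha(a)\quad\text{with }\chi_\alpha(a)=\pm1. \tag{1}$$
Here $w_\alpha=1$ for the intercept and $w_\alpha=3/(m+1)$ for each of the $\binom{m+1}3$ other coordinates. Thus $\sum_\alpha w_\alpha=d$.

### Parity

For any two designs $H$ and $H_0$, define
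$$A=M^{-1/2}\Bigl(\sum_{b\in H}v(b)v(b)^\top-\sum_{b\in H_0}v(b)v(b)^\top\Bigr)M^{-1/2}. \tag{2}$$

**Lemma 2.** *If $|H|=|H_0|+1$, then $\operatorname{tr}A=d$ and $\operatorname{tr}A^2\ge d^2$.*

*Proof.* By (1), the matrix $Q=LM^{1/2}$ has orthonormal columns. So the eigenvalues of $N=QAQ^\top$ are those of $A$ together with zeros. The entries of $N$ are
$$N_{\alpha\beta}=\sqrt{w_\alpha w_\beta}\;g_{\alpha\beta},\qquad 
g_{\alpha\beta}=\sum_{b\in H}\chi_\alpha(b)\chi_\beta(b)-\sum_{b\in H_0}\chi_\alpha(b)\chi_\beta(b). \tag{3}$$
Now $g_{\alpha\alpha}=1$, and every $g_{\alpha\beta}$ is odd, being a sum of $2|H_0|+1$ signs. Therefore
$$\operatorname{tr}A=\sum_\alpha w_\alpha=d,\qquad 
\operatorname{tr}A^2=\sum_{\alpha,\beta}w_\alpha w_\beta\,g_{\alpha\beta}^2\ge\sum_{\alpha,\beta}w_\alpha w_\beta=d^2. \qquad ∎$$

The last step is a weighted form of the parity argument in [2, 4]. It is also the idea behind the hypermetric inequalities for cuts [3].

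### Eigenvalues

**Lemma 3.** *Let $s,\tau>0$, and let $\mu_1,\dots,\mu_k>-s$ satisfy $\sum\mu_i=\tau$ and $\sum\mu_i^2\ge\tau^2$. Then*
$$\sum_i\Bigl(\frac1{s+\mu_i}-\frac1s\Bigr)\ge\frac1{s+\tau}-\frac1s,\qquad 
\prod_i\Bigl(1+\frac{\mu_i}s\Bigr)\le1+\frac\tau s .$$
*If $k\ge2$, then also $\min_i\mu_i\le0$.*

*Proof.* Put $r=(\sum\mu_i^2)^{1/2}$, so that $r\ge\tau$ and $r\ge\mu_i$ for all $i$. For every $t\ge s$,
$$\sum_i\frac{\mu_i^2}{t+\mu_i}\ge\frac{r^2}{t+r}\ge\frac{\tau^2}{t+\tau}.$$
Subtract $\sum\mu_i=\tau$ and divide by $t^2$ to obtain
$$\sum_i\Bigl(\frac1{t+\mu_i}-\frac1t\Bigr)\ge\frac1{t+\tau}-\frac1t .$$
Taking $t=s$ gives the first inequality. Integrating over $t\in[s,\infty)$ gives $-\sum_i\log(1+\mu_i/s)\ge-\log(1+\tau/s)$, which is the second. Finally, if $k\ge2$ and all $\mu_i$ were positive, then $\sum\mu_i^2<(\sum\mu_i)^2=\tau^2$. ∎

### Conclusion

Let $D$ be a competing design.

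- For (i), take $v=x$, $H=D$ and $H_0=D_0$.
- For (ii), take $v=z$. Let $H$ and $H_0$ contain one order from each foldover pair of $D$ and of $D_0$ respectively, counted with multiplicity.

Put $s=|H_0|$, so that $|H|=s+1$. Since $D_0$ is an OofA-OA and $z(\tilde b)=-z(b)$, both cases have $\sum_{b\in H_0}v(b)v(b)^\top=sM$. Hence $\mathcal C_D=C$ in (i) and $\mathcal C_D=\operatorname{diag}(1,C)$ in (ii), where
$$C=\frac{sI+A}{s+1}.$$
It suffices to optimise the four criteria for $C$. Lemma 2 gives
$$\operatorname{tr}\{(C-I)^2\}=\frac{\operatorname{tr}A^2-d}{(s+1)^2}\ge\frac{d^2-d}{(s+1)^2}.$$
If $C$ is nonsingular, the eigenvalues of $A$ exceed $-s$. Lemmas 2 and 3, with $k=\tau=d\ge3$, then give
$$\det C\le\frac{s^{d-1}(s+d)}{(s+1)^d},\qquad 
\operatorname{tr}C^{-1}\ge(s+1)\Bigl(\frac{d-1}s+\frac1{s+d}\Bigr),\qquad 
\lambda_{\min}(C)\le\frac s{s+1}.$$
These three bounds are trivial if $C$ is singular.

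For the augmented design we may take $H=H_0\cup\{a\}$. Then $A$ has rank one and trace $d$, so its eigenvalues are $d,0,\dots,0$, and all four bounds are attained. This proves Theorem 1. ∎

## 3. A by-product: two added runs

From now on $v=x$. Put $\nu=m+1$, and let $\rho=1$ for even $m$ and $\rho=2$ for odd $m$. Define
$$\Lambda=p+\frac{6\rho}{\nu}\mathbb Z,\qquad \delta_m=\min_{c\in\Lambda}|c|,\qquad c(a,b)=x(a)^\top M_F^{-1}x(b).$$

Proposition 3 of [5] shows that two orders with $|c(a,b)|=\delta_m$ are the best two runs *to add to a given array*. It exhibits such orders for $m\le30$ and leaves their existence open for $m>30$. Optimality among *all* designs of that size is obtained in [5] only for $m=3$, and by exhaustive search for $m=4$ with 14 runs. The following theorem settles both questions.

**Theorem 2.** *For every $m\ge3$ there are orders $a,b$ with $|c(a,b)|=\delta_m$. For any such orders and any OofA-OA $D_0$ with $n_0$ runs, the design $D_0\cup\{a,b\}$ is optimal among all designs with $n_0+2$ runs.*

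The proof combines (3) with the splitting into two parity classes used by Ehlich [4] and Wojtas [12] for sign matrices.

*Proof.* **Step 1: a congruence.** For a multiset $S$ of orders, put
$$\epsilon_\alpha=\prod_{b\in S}\chi_\alpha(b),\qquad c(S)=\sum_\alpha w_\alpha\epsilon_\alpha .$$
By (1), $c(\{a,b\})=c(a,b)$. We claim that $c(S)\in\Lambda$.

The intercept has $\epsilon_\alpha=1$, so $c(S)=p-6\ell/\nu$, where $\ell$ is the number of negative $\epsilon_\alpha$. It remains to show that $\ell$ is even when $m$ is odd. Three signs that are not all equal have sum equal to minus their product. Hence $u_{ijk}=z_{ij}z_{jk}z_{ik}$ on every order, which is Mee's identity [6]. For odd $m$ this gives
$$\prod_\alpha\chi_\alpha(b)=\prod_{i<j}z_{ij}(b)^{m-1}=1$$
for every $b$. Thus $\prod_\alpha\epsilon_\alpha=1$, and $\ell$ is even.

**Step 2: optimality.** Let $s=n_0$, and let $D$ have $s+2$ runs. Use (2) and (3) with $H=D$ and $H_0=D_0$. Then
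$$\mathcal C_D=\frac{sI+A}{s+2},\qquad g_{\alpha\alpha}=2,\qquad \operatorname{tr}A=2p.$$
Take $S=D\cup D_0$ and $c=c(S)$, so that $\delta_m\le|c|\le p$. Split the coordinates into two classes by the sign of $\epsilon_\alpha$. The classes have total weights $(p\pm c)/2$.

If every product $\chi_\alpha(b)\chi_\beta(b)$ in (3) were $1$, we would have $g_{\alpha\beta}=2$. Each negative product changes this value by $\pm2$. Hence $g_{\alpha\beta}\equiv2\pmod4$ within a class, and $g_{\alpha\beta}\equiv0\pmod4$ between classes. The two diagonal blocks $N_\pm$ of $N$ therefore satisfy
$$\operatorname{tr}N_\pm=p\pm c,\qquad \operatorname{tr}N_\pm^2\ge(p\pm c)^2 . \tag{4}$$
In particular,
$$\operatorname{tr}A^2\ge2p^2+2c^2. \tag{5}$$

For the other three criteria we may assume that $D$ is nonsingular, so that $P=sI+N$ is positive definite. The Schur complement formulas show that its diagonal blocks $P_\pm$ satisfy
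$$\det P\le\det P_+\det P_-,\qquad \operatorname{tr}P^{-1}\ge\operatorname{tr}P_+^{-1}+\operatorname{tr}P_-^{-1}.$$
Apply Lemma 3 to the eigenvalues of each nonempty block $N_\pm$. An empty block contributes nothing. Since the spectra of $A$ and $N$ differ only by zeros, we get
$$\det\Bigl(I+\frac As\Bigr)\le\frac{(s+p)^2-c^2}{s^2},\qquad 
\operatorname{tr}(sI+A)^{-1}\ge\frac{p-2}s+\frac{2(s+p)}{(s+p)^2-c^2}. \tag{6}$$

Moreover $\lambda_{\min}(A)\le0$. Otherwise $N$ is positive semidefinite of rank $p$. Then $|g_{\alpha\beta}|\le2$, so the entries between classes vanish. By (4), each positive semidefinite block $N_\pm$ has rank at most one. This gives $p\le2$, a contradiction.

The bounds (5) and (6) remain valid with $\delta_m$ in place of $|c|$. For $D_0\cup\{a,b\}$, the eigenvalues of $A$ are $p\pm c(a,b)$ and $p-2$ zeros. When $|c(a,b)|=\delta_m$, this design attains all four bounds.

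**Step 3: existence.** Take $a=(1,\dots,m)$, for which every $\chi_\alpha(a)=1$. Collecting the coefficients of each $z_{ij}$ gives $c(a,b)=1+3\sigma(b)/\nu$, where
$$\sigma(b)=\sum_{i<j}z_{ij}(b)+\sum_{i<j<k}u_{ijk}(b)=\sum_{i\text{ precedes }j\text{ in }b}\phi(i,j).$$
Here $\phi(i,j)=-\phi(j,i)=\nu-2(j-i)$ for $i<j$. Since $c(a,b)\in\Lambda$ and $\Lambda$ has spacing $6\rho/\nu$, it suffices to find $b$ with
$$|\sigma(b)+\nu/3|\le\rho. \tag{7}$$

Build $b$ by concatenating blocks whose sets of components are invariant under $i\mapsto\nu-i$. Since $\phi(\nu-i,\nu-j)=-\phi(i,j)$, the terms between different blocks cancel. A block $\{i,\nu-i\}$ contributes $\pm(\nu-4i)$, according to its internal order. For odd $m$, the singleton $\{\nu/2\}$ contributes zero. So every signed sum of the list
$$|\nu-4i|,\qquad 1\le i\le\lfloor m/2\rfloor,$$
is a value of $\sigma$.

Say that a list *covers* $R$ if every point of $[-R,R]$ is within $\rho$ of one of its signed sums. The empty list covers $\rho$. If a list covers $R$ and $0\le e\le R$, then appending $e$ gives a list that covers $R+e$.

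- **$m$ even.** The list is $1,3,\dots,m-1$. For $m=4$ and $m=6$, the sums $1-3$ and $-1+3-5$ satisfy (7). For $m\ge8$, the signed sums of $1,3,5,7$ include $0,\pm2,\dots,\pm10$, so these four terms cover $11$. Append the others in increasing order.
- **$m\equiv1\pmod4$.** The list is $2,2,6,6,\dots,\nu-4,\nu-4$. Append its terms in this order.
- **$m\equiv3\pmod4$.** For $m=3$, the value $\sigma=0$ satisfies (7). For $m\ge7$, merge the singleton with the block $\{1,m\}$. The arrangements $(1,\nu/2,m)$ and $(1,m,\nu/2)$ contribute $8-\nu$ and $4-\nu$. With their reverses they give all four values $\pm2\pm(\nu-6)$. We may therefore use the list $2,4,4,8,8,\dots,\nu-8,\nu-8,\nu-6,\nu-4$, which is $2,2,4$ when $m=7$. Append its terms in this order.

Apart from the three cases checked directly, each appended term is at most the current $R$, and the final list covers at least $\nu-2\ge\nu/3$. Hence (7) has a solution. ∎

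As a check, take $m=4$ and $n_0=12$. Then $\delta_4=1/5$ and $\det\Sigma=125/729$. Theorem 2 gives
$$\max_{|D|=14}\det(14M_D)=12^5\Bigl(19^2-\frac1{25}\Bigr)\frac{125}{729}=15\,400\,960,$$
which is the value found by exhaustive search in [5, Section S7].
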